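\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand\Sym{\mathfrak{S}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathcal{E}}
\newcommand\Imm{\operatorname{Imm}}
\newcommand\tr{\operatorname{tr}}
\newcommand\lm{{\lambda/\mu}}

\title{Self-complementary monomials in Hadamard products of Jacobi--Trudi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1895 Mal\'o proved that the termwise product of two polynomials with negative zeros again has negative zeros. In 2024 Sokal conjectured a coefficientwise version: the Hadamard product of two dual Jacobi--Trudi matrices has a monomial positive determinant. Angarone, Kim, Oh, and Soskin proved this for skew shapes containing no $3\times2$ block. This paper does not settle the conjecture, but proves a new part of it. For every skew shape whose rows have equal length, and for any number of factors, every self-complementary monomial has a positive coefficient. The same holds for all irreducible immanants.
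\end{abstract}

\maketitle

\section{Introduction}

In 1895 Mal\'o \cite{Malo} showed that if $\sum a_ju^j$ and $\sum b_ju^j$ are polynomials with only negative zeros, then so is $\sum a_jb_ju^j$. In particular, the Toeplitz matrix with entries $e_{j-i}(x)e_{j-i}(y)$ has nonnegative minors when $x$ and $y$ are sequences of nonnegative real numbers. Here $e_j$ is the $j$th elementary symmetric function. These minors are the determinants of the Hadamard (entrywise) products $\EE_\lm(x)*\EE_\lm(y)$, where
\[
\EE_\lm(x)=\left(e_{\lambda_i-\mu_j-i+j}(x)\right)_{1\le i,j\le n}
\]
is a dual Jacobi--Trudi matrix. In 2024 Sokal conjectured that the positivity persists when $x$ and $y$ are sequences of variables; see \cite[Introduction]{AKOS}.

\begin{conj}[Sokal]\label{conj:Sokal}
For every skew shape $\lm$, all coefficients of $\det(\EE_\lm(x)*\EE_\lm(y))$ are nonnegative.
\end{conj}

Angarone, Kim, Oh, and Soskin \cite{AKOS} proved Conjecture~\ref{conj:Sokal} for skew shapes containing no $3\times2$ block of cells. They also proposed a version with any number of factors and a different shape in each factor. For the shapes they treat the determinant is even Schur positive, and they observed that this fails for the rectangle $(2,2,2)$.

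We do not prove Conjecture~\ref{conj:Sokal} in full. Our main result covers shapes with any number of rows, including all rectangles, but it covers only some of the monomials. Call a monomial \emph{self-complementary} with respect to $n$ if its exponents are at most $n$ and, for each $0<a<n$, the exponents $a$ and $n-a$ occur equally often. See Section~\ref{sec:def} for the remaining definitions.

\begin{thm}\label{thm:main}
For $1\le s\le r$, let $\lambda^{(s)}/\mu^{(s)}$ be a skew shape with $n$ rows, each of length $k_s$. Let $u_s$ be a monomial of degree $nk_s$ in the variables $x^{(s)}$ that is self-complementary with respect to $n$. Then, for every irreducible character $\chi$ of $\Sym_n$, the coefficient of $u_1\cdots u_r$ in
\[
\Imm_\chi\left(\EE_{\lambda^{(1)}/\mu^{(1)}}(x^{(1)})*\cdots*\EE_{\lambda^{(r)}/\mu^{(r)}}(x^{(r)})\right)
\]
is a positive integer.
\end{thm}

Taking $r=2$ and the sign character gives the following case of Conjecture~\ref{conj:Sokal}.

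\begin{cor}\label{cor:main}
Let $k\ge0$, let $I$ be a set of $n$ integers, and let $u$ and $v$ be monomials of degree $nk$, in $x$ and $y$ respectively, that are self-complementary with respect to $n$. Then $uv$ has a positive coefficient in
\[
\det\left(e_{k+i-j}(x)\,e_{k+i-j}(y)\right)_{i,j\in I}.
\]
\end{cor}

Let $\varphi$ be the ring homomorphism on symmetric functions defined by
\[
\varphi(e_j)=e_j(x^{(1)})\cdots e_j(x^{(r)}).
\]
By the dual Jacobi--Trudi formula and the Littlewood--Richardson rule, Conjecture~\ref{conj:Sokal} says that for $r=2$ every $\varphi(s_\gamma)$ is monomial positive. Since Schur functions are sums of monomial symmetric functions, the same assertion for $\varphi(m_\gamma)$ would be stronger. For rectangles we obtain the corresponding part of this stronger assertion, together with a Macdonald analogue.

\begin{thm}\label{thm:monomial}
Let $r\ge2$, and let $u_1,\dots,u_r$ be monomials of degree $nk$, in $x^{(1)},\dots,x^{(r)}$ respectively, that are self-complementary with respect to $n$. Then $u_1\cdots u_r$ has a positive coefficient in $\varphi(m_{(n^k)})$. It also has a positive coefficient in $\varphi(P_{(n^k)}(q,t))$ for all real $0<q,t<1$.
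\end{thm}

The usual way to prove that a determinant is monomial positive is to exchange tails of intersecting lattice paths \cite{GV,Lindstrom}. For a Hadamard product the tails must be exchanged in all factors at once, and two paths that meet in one factor need not meet in another. It is shown in \cite{AKOS} that this obstruction is real outside a slight enlargement of the class of shapes treated there. We instead write each coefficient as an integral over a torus, with a nonnegative integrand when the monomial is self-complementary.

The tools are classical. The integral is a variant of the Heine--Szeg\H{o} formula for Toeplitz determinants and their minors \cite{BD}. The positivity argument is the one behind Schur's theorems on entrywise products and on immanants of positive definite matrices \cite{Schur11,Schur18}. The use of the dual Cauchy identity in Section~\ref{sec:monomial} follows Stanley \cite{Stanley}. The contribution here is the observation that these tools apply to individual coefficients of the Hadamard product.

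In Section~\ref{sec:def} we fix notation. Section~\ref{sec:integral} contains the integral formula. In Section~\ref{sec:immanants} we prove Theorem~\ref{thm:main}, bound the remaining coefficients, and determine where the method stops. Theorem~\ref{thm:monomial} is proved in Section~\ref{sec:monomial}, and Section~\ref{sec:example} works out an example.

\section{Definitions and notation}\label{sec:def}

We follow \cite{Macdonald} for partitions and symmetric functions. The size and the number of parts of a partition $\alpha$ are $|\alpha|$ and $\ell(\alpha)$. The partition $\alpha\cup\beta$ consists of the parts of $\alpha$ together with those of $\beta$, and $(n^k)$ has $k$ parts equal to $n$. We write $e_\alpha=e_{\alpha_1}e_{\alpha_2}\cdots$, with $e_0=1$ and $e_j=0$ for $j<0$. The coefficient of a monomial $u$ in $f$ is denoted by $[u]f$.

Fix an integer $n\ge1$. A skew shape $\lm$ has \emph{$n$ rows of length $k$} if $\ell(\lambda)\le n$ and $\lambda_i=\mu_i+k$ for $1\le i\le n$. In this case, putting $\rho_i=\mu_i-i$, we have $\rho_1>\dots>\rho_n$ and
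\begin{equation}\label{eq:entries}
\EE_\lm(x)=\left(e_{k+\rho_i-\rho_j}(x)\right)_{1\le i,j\le n}.
\end{equation}
For $\sigma\in\Sym_n$, let $\sigma\rho=(\rho_{\sigma(1)},\dots,\rho_{\sigma(n)})$. These $n!$ vectors are distinct.

The \emph{immanant} of an $n\times n$ matrix $B$ with respect to a character $\chi$ of $\Sym_n$ is
\[
\Imm_\chi(B)=\sum_{\sigma\in\Sym_n}\chi(\sigma)\prod_{i=1}^nB_{i,\sigma(i)}.
\]
All the immanants we consider are symmetric in each set of variables. Hence it suffices to study monomials $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ in which $\alpha$ is a partition.

\begin{defn}
Let $\alpha$ be a partition with parts at most $n$. Its \emph{complement} $\alpha^c$ is the partition formed by the nonzero numbers among $n-\alpha_1,\dots,n-\alpha_{\ell(\alpha)}$. We call $\alpha$ \emph{self-complementary} if the monomial $x^\alpha$ is self-complementary with respect to $n$.
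\end{defn}

Let $\TT$ be the group of points $z=(z_1,\dots,z_n)$ with $|z_1|=\dots=|z_n|=1$, and let $dz$ be its Haar probability measure. For $\nu\in\ZZ^n$ we write $z^\nu=z_1^{\nu_1}\cdots z_n^{\nu_n}$. The coefficient of $z^\nu$ in a Laurent polynomial $f$ is $\int_\TT f(z)z^{-\nu}\,dz$. A nonzero Laurent polynomial is nonzero on a dense open subset of $\TT$.

\begin{notation}\label{not:w}
For a partition $\alpha$ with parts at most $n$ and $|\alpha|=nk$, let
\[
w_\alpha(z)=\frac{e_\alpha(z_1,\dots,z_n)}{(z_1\cdots z_n)^k}.
\]
This is a nonzero symmetric Laurent polynomial.
\end{notation}

\section{Coefficients as integrals}\label{sec:integral}

In this section we express the coefficients of the immanants as integrals of the functions $w_\alpha$. We begin with a single product of entries.

\begin{lem}\label{lem:coefficient}
Let $\alpha$ be as in Notation~\ref{not:w}. For every $\nu\in\ZZ^n$,
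\[
[x^\alpha]\prod_{i=1}^ne_{k+\nu_i}(x)=\int_\TT w_\alpha(z)z^{-\nu}\,dz.
\]
\end{lem}
\begin{proof}
The right side is the coefficient of $z_1^{k+\nu_1}\cdots z_n^{k+\nu_n}$ in $e_\alpha(z)$. Both sides therefore count the matrices with entries in $\{0,1\}$ whose $i$th row has sum $k+\nu_i$ and whose $j$th column has sum $\alpha_j$.
\end{proof}

The next lemma explains the role of self-complementary monomials.

\begin{lem}\label{lem:square}
If $\beta$ is a partition with parts at most $n$, then
\[
w_{\beta\cup\beta^c}(z)=|e_\beta(z)|^2\qquad\text{for all }z\in\TT.
\]
Moreover, every self-complementary partition $\alpha$ whose size is divisible by $n$ has the form $\beta\cup\beta^c$. In particular, $w_\alpha$ is nonnegative on $\TT$ and positive on a dense open subset.
\end{lem}
\begin{proof}
On $\TT$ we have $\overline{z_i}=z_i^{-1}$, so that $\overline{e_a(z)}=e_{n-a}(z)/e_n(z)$ for $0\le a\le n$. Hence
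\begin{equation}\label{eq:conjugate}
\overline{e_\beta(z)}=e_{\beta^c}(z)\,e_n(z)^{-\ell(\beta)}.
\end{equation}
Since $|\beta\cup\beta^c|=n\ell(\beta)$, multiplying \eqref{eq:conjugate} by $e_\beta(z)$ gives the first assertion.

Now let $\alpha$ be self-complementary with size divisible by $n$. Its parts other than $n$ and $n/2$ can be grouped into pairs with sum $n$. Therefore the parts equal to $n/2$, if any, have a sum divisible by $n$, and so there is an even number of them. Let $\beta$ consist of the parts of $\alpha$ equal to $n$, the parts smaller than $n/2$, and half of the parts equal to $n/2$. Then $\alpha=\beta\cup\beta^c$.
\end{proof}

\begin{notation}\label{not:c}
Fix partitions $\mu^{(1)},\dots,\mu^{(r)}$ with at most $n$ parts, and put $\rho^{(s)}_i=\mu^{(s)}_i-i$. Let $\alpha^{(1)},\dots,\alpha^{(r)}$ be partitions with parts at most $n$ and $|\alpha^{(s)}|=nk_s$. Define $\lambda^{(s)}_i=\mu^{(s)}_i+k_s$ for $1\le i\le n$. We denote by
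\[
c_\chi(\alpha^{(1)},\dots,\alpha^{(r)})
\]
the coefficient of $\prod_{s}(x^{(s)})^{\alpha^{(s)}}$ in the immanant of Theorem~\ref{thm:main}.

Choose a representation $\pi$ of $\Sym_n$ by unitary matrices with character $\chi$. For $Z=(z^{(1)},\dots,z^{(r)})\in\TT^r$, let
\[
A(Z)=\sum_{\sigma\in\Sym_n}\pi(\sigma)\prod_{s=1}^r(z^{(s)})^{\sigma\rho^{(s)}},
\qquad
W(Z)=\frac1{n!}\tr\bigl(A(Z)A(Z)^*\bigr).
\]
Note that $W$ does not depend on the partitions $\alpha^{(s)}$.
\end{notation}

The following formula holds whether or not the partitions $\alpha^{(s)}$ are self-complementary.

\begin{prop}\label{prop:integral}
With Notation~\ref{not:c}, we have
\[
c_\chi(\alpha^{(1)},\dots,\alpha^{(r)})=\int_{\TT^r}W(Z)\prod_{s=1}^rw_{\alpha^{(s)}}(z^{(s)})\,dZ.
\]
\end{prop}
\begin{proof}
For $1\le s\le r$ and $\sigma\in\Sym_n$, let
\[
a_s(\sigma)=[x^{\alpha^{(s)}}]\prod_{i=1}^ne_{k_s+\rho^{(s)}_i-\rho^{(s)}_{\sigma(i)}}(x).
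\]
The factors of the Hadamard product involve disjoint sets of variables. Hence \eqref{eq:entries} gives
\begin{equation}\label{eq:sum}
c_\chi(\alpha^{(1)},\dots,\alpha^{(r)})=\sum_{\sigma\in\Sym_n}\chi(\sigma)\,a_1(\sigma)\cdots a_r(\sigma).
\end{equation}

We claim that, for all $\sigma,\tau\in\Sym_n$,
\begin{equation}\label{eq:gram}
\int_\TT w_{\alpha^{(s)}}(z)\,z^{\sigma\rho^{(s)}-\tau\rho^{(s)}}\,dz=a_s(\sigma\tau^{-1}).
\end{equation}
If $\tau$ is the identity, this is Lemma~\ref{lem:coefficient}. In general, rename the variable $z_i$ as $z_{\tau(i)}$. This changes neither $w_{\alpha^{(s)}}$ nor the measure, and the exponent of $z_j$ becomes $\rho^{(s)}_{\sigma\tau^{-1}(j)}-\rho^{(s)}_j$. This proves the claim.

Since $\pi$ is unitary, $\tr(\pi(\sigma)\pi(\tau)^*)=\chi(\sigma\tau^{-1})$, and therefore
\[
W(Z)=\frac1{n!}\sum_{\sigma,\tau\in\Sym_n}\chi(\sigma\tau^{-1})\prod_{s=1}^r(z^{(s)})^{\sigma\rho^{(s)}-\tau\rho^{(s)}}.
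\]
By \eqref{eq:gram}, the integral in the proposition equals
\[
\frac1{n!}\sum_{\sigma,\tau\in\Sym_n}\chi(\sigma\tau^{-1})\prod_{s=1}^ra_s(\sigma\tau^{-1}).
\]
Each permutation occurs $n!$ times as $\sigma\tau^{-1}$, so this is the right side of \eqref{eq:sum}.
\end{proof}

\section{Positivity of immanants}\label{sec:immanants}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume that $u_s=(x^{(s)})^{\alpha^{(s)}}$ for a self-complementary partition $\alpha^{(s)}$ of $nk_s$. The coefficient in question is an integer by \eqref{eq:sum}, and it is given by Proposition~\ref{prop:integral}.

The function $W$ is nonnegative. The monomials in the definition of $A(Z)$ are distinct, so some entry of $A(Z)$ is a nonzero Laurent polynomial. Thus $W$ is positive on a dense open subset of $\TT^r$. By Lemma~\ref{lem:square}, the product of the functions $w_{\alpha^{(s)}}(z^{(s)})$ is also nonnegative, and positive on a dense open subset. The integrand is continuous, so the integral is positive.
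\end{proof}

Corollary~\ref{cor:main} follows by listing the elements of $I$ in decreasing order as $\rho_1>\dots>\rho_n$. After translating $I$, which does not change the matrix, the numbers $\mu_i=\rho_i+i$ form a partition, and \eqref{eq:entries} applies.

The coefficients in Theorem~\ref{thm:main} also control the size of all the others.

\begin{cor}\label{cor:bound}
With Notation~\ref{not:c}, let $\gamma^{(s)}=\alpha^{(s)}\cup(\alpha^{(s)})^c$. Then
\[
c_\chi(\alpha^{(1)},\dots,\alpha^{(r)})^2\le\chi(1)\,c_\chi(\gamma^{(1)},\dots,\gamma^{(r)}).
\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:square}, we have $|w_{\alpha^{(s)}}|^2=w_{\gamma^{(s)}}$ on $\TT$. The measure $W(Z)\,dZ$ is nonnegative, and its total mass is $\chi(1)$ because only the terms with $\sigma=\tau$ contribute. Now apply the Cauchy--Schwarz inequality to the integral in Proposition~\ref{prop:integral}.
\end{proof}

The next proposition shows that the proof of Theorem~\ref{thm:main} reaches no other monomials.

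\begin{prop}\label{prop:sharp}
Let $\alpha$ be as in Notation~\ref{not:w}. If $w_\alpha$ is real on $\TT$, then $\alpha$ is self-complementary.
\end{prop}
\begin{proof}
By \eqref{eq:conjugate}, the hypothesis says that
\[
e_\alpha\,e_n^{-k}=e_{\alpha^c}\,e_n^{k-\ell(\alpha)}
\]
on $\TT$. This is then an identity of Laurent polynomials in $z_1,\dots,z_n$. Since $e_1,\dots,e_n$ are algebraically independent, each $e_a$ with $0<a<n$ occurs to the same power on both sides. These two powers are the multiplicities of $a$ and of $n-a$ in $\alpha$.
\end{proof}

\section{Monomial symmetric functions and Macdonald polynomials}\label{sec:monomial}

In this section we prove Theorem~\ref{thm:monomial}. Fix $r\ge2$ and self-complementary partitions $\alpha^{(1)},\dots,\alpha^{(r)}$ of $nk$, and let $u=\prod_s(x^{(s)})^{\alpha^{(s)}}$. Define
\begin{equation}\label{eq:F}
F(z)=[u]\prod_{i=1}^n\Bigl(\sum_{j\ge0}\varphi(e_j)z_i^j\Bigr).
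\end{equation}
This is a symmetric polynomial in $z_1,\dots,z_n$, homogeneous of degree $nk$.

\begin{lem}\label{lem:F}
For every $z\in\TT$, the number $F(z)/(z_1\cdots z_n)^k$ is real and positive.
\end{lem}
\begin{proof}
The coefficient of $z^\nu$ in $F(z)/(z_1\cdots z_n)^k$ is
\[
\prod_{s=1}^r\Bigl([x^{\alpha^{(s)}}]\prod_{i=1}^ne_{k+\nu_i}(x)\Bigr).
\]
By Lemma~\ref{lem:coefficient}, this is the product over $s$ of the coefficients of $z^\nu$ in $w_{\alpha^{(s)}}$. Therefore $F(z)/(z_1\cdots z_n)^k$ is the convolution of $w_{\alpha^{(1)}},\dots,w_{\alpha^{(r)}}$ on the group $\TT$.

Suppose that $f$ and $g$ are continuous and nonnegative on $\TT$, and that each is positive on a dense open set. For fixed $z$, the function $\zeta\mapsto f(z\zeta^{-1})g(\zeta)$ has the same properties, so its integral is positive. Thus the convolution of $f$ and $g$ is positive everywhere. The result now follows from Lemma~\ref{lem:square} by induction on $r\ge2$.
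\end{proof}

We use three facts from \cite{Macdonald}. The first is the dual Cauchy identity \cite[I (4.2$'$), VI (5.4)]{Macdonald}:
\begin{equation}\label{eq:Cauchy}
\prod_{i=1}^n\sum_{j\ge0}e_j(y)z_i^j=\sum_\gamma m_\gamma(y)e_\gamma(z)=\sum_\gamma P_\gamma(y;q,t)P_{\gamma'}(z;t,q).
\end{equation}
The second is that $P_{(k^n)}(z_1,\dots,z_n;t,q)=(z_1\cdots z_n)^k$ \cite[VI (4.17)]{Macdonald}. The third is that, for $0<q,t<1$, the polynomials $P_\nu(z_1,\dots,z_n;t,q)$ with $\ell(\nu)\le n$ are pairwise orthogonal on $\TT$ with respect to the weight
\[
\Delta(z)=\prod_{i\ne j}\prod_{m\ge0}\frac{1-t^mz_i/z_j}{1-qt^mz_i/z_j};
\]
see \cite[VI (9.5)]{Macdonald}. The factors indexed by $(i,j)$ and $(j,i)$ are complex conjugates on $\TT$. Hence $\Delta$ is continuous and nonnegative there, and it is positive when the $z_i$ are distinct.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
By symmetry we may assume that $u_1\cdots u_r=u$. Applying $\varphi$ to \eqref{eq:Cauchy} in the variables $y$ and extracting the coefficient of $u$, we get
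\begin{equation}\label{eq:expansions}
F(z)=\sum_{|\gamma|=nk}\bigl([u]\varphi(m_\gamma)\bigr)e_\gamma(z)
=\sum_{|\gamma|=nk}\bigl([u]\varphi(P_\gamma(q,t))\bigr)P_{\gamma'}(z;t,q).
\end{equation}

Choose $\zeta\in\TT$ such that $\prod_{i=1}^n(1+\zeta_iv)=1+v^n$. Then $e_n(\zeta)=1$, and $e_a(\zeta)=0$ for every other $a\ge1$. At $z=\zeta$ only the term $\gamma=(n^k)$ survives in the first sum of \eqref{eq:expansions}. Hence, by Lemma~\ref{lem:F},
\[
[u]\varphi(m_{(n^k)})=F(\zeta)=\frac{F(\zeta)}{(\zeta_1\cdots\zeta_n)^k}>0.
\]

Next, multiply the second expansion in \eqref{eq:expansions} by $(z_1\cdots z_n)^{-k}\Delta(z)$ and integrate over $\TT$. By orthogonality, again only $\gamma=(n^k)$ survives, and we obtain
\[
\bigl([u]\varphi(P_{(n^k)}(q,t))\bigr)\int_\TT\Delta(z)\,dz=\int_\TT\frac{F(z)}{(z_1\cdots z_n)^k}\,\Delta(z)\,dz.
\]
Both integrals are positive, the second by Lemma~\ref{lem:F}. This completes the proof.
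\end{proof}

\section{An example}\label{sec:example}

Let $n=3$, $k=2$, and $r=2$, and take the shape $(2,2,2)$ in both factors. This is the smallest shape containing a $3\times2$ block. The partition $\alpha=(2,2,1,1)$ is self-complementary, and $w_\alpha(z)=|z_1+z_2+z_3|^4$ on $\TT$. In three variables,
\[
e_\alpha=m_{42}+2m_{411}+2m_{33}+8m_{321}+15m_{222}.
\]
The numbers $a(\sigma)$ from the proof of Proposition~\ref{prop:integral} are listed below, both for $\alpha$ and for the partition $(1^6)$.
\[
\begin{array}{c|cccccc}
\sigma&123&213&132&231&312&321\\\hline
(2,2,1,1)&15&8&8&2&2&1\\
(1^6)&90&60&60&20&30&15
\end{array}
\]
By \eqref{eq:sum}, the coefficient of $x^\alpha y^\alpha$ in $\det(\EE_{(2,2,2)}(x)*\EE_{(2,2,2)}(y))$ is
\[
15^2-8^2-8^2+2^2+2^2-1^2=104.
\]

The polynomial in \eqref{eq:F} is
\[
F=m_{42}+4m_{411}+4m_{33}+64m_{321}+225m_{222}.
\]
Evaluating it at the three cube roots of unity shows that the coefficient of $x^\alpha y^\alpha$ in $\varphi(m_{(3,3)})$ is
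\[
-3+12+12-192+225=54.
\]

The partition $(1^6)$ is not self-complementary. In the second row of the table, the mutually inverse permutations $231$ and $312$ receive different values. The matrix $(a(\sigma\tau^{-1}))_{\sigma,\tau}$ in \eqref{eq:gram} is then not symmetric, as Proposition~\ref{prop:sharp} leads one to expect. This paper leaves Conjecture~\ref{conj:Sokal} open for monomials that are not self-complementary, and for shapes with rows of different lengths.

\end{document}
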